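\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\pp}{\mathbb P}
\newcommand{\ee}{\mathbb E}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\par\nopagebreak}

\title{\bf A short proof of the adaptive minimax rate\\ for the tail coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quotation}
\noindent{\it Abstract:}
Carpentier and Kim showed that the tail index of a second-order Pareto distribution can be estimated at the rate $(n/\log\log n)^{-\beta/(2\beta+1)}$ when the second-order coefficient $\beta$ is unknown, and that no estimator does better. We give short, self-contained proofs of both statements. The upper bound comes from one confidence band for the square roots of the exceedance counts. It covers the original estimator, as well as a variant whose only tuning parameter is a confidence level. The lower bound comes from Fubini's theorem and the Cauchy--Schwarz inequality, and it holds with probability tending to one instead of $1/4$.
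\end{quotation}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent observations from a distribution $F$ whose tail is close to a Pareto tail, in the sense that
\begin{equation}\label{model}
\big|1-F(x)-Cx^{-\alpha}\big|\le C'x^{-\alpha(1+\beta)}
\end{equation}
for some $\alpha,\beta,C,C'>0$ (see Definition~\ref{def:S}). The aim is to estimate the tail index $\alpha$. The coefficient $\beta$ governs the quality of the Pareto approximation, and hence the attainable accuracy.

When $\beta$ is known, the optimal rate is $n^{-\beta/(2\beta+1)}$. Hall (1982) obtained this rate for the estimator of Hill (1975), and Hall and Welsh (1984) proved the lower bound. For unknown $\beta$, Hall and Welsh (1985) and Drees and Kaufmann (1998) recovered the same rate under stronger conditions, which make $\beta$ estimable. Grama and Spokoiny (2008) worked in a wider model and lost a logarithmic factor.

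The problem under \eqref{model} alone was settled by Carpentier and Kim (2015), cited below as [CK]. They proved that the adaptive rate is
\begin{equation}\label{rate}
\big(n/\log\log n\big)^{-\beta/(2\beta+1)}.
\end{equation}
Their upper bound analyses a rule of Lepski (1992) type, using Bernstein's inequality and a separate stochastic domination argument for high thresholds. Their lower bound applies Fano's inequality to about $\log n$ distributions, and requires the separation and the Kullback--Leibler divergence of every pair. Boucheron and Thomas (2015) shortened the lower bound by using Birg\'e's lemma in place of Fano's. They also obtained \eqref{rate} for an adaptive Hill estimator through Talagrand's inequality, under a von Mises condition that is more restrictive than \eqref{model}. Lederer, Sabourin and Taheri (2025) gave a simpler rule for Hill's estimator, whose rate under von Mises conditions is the slightly slower $\sqrt{\log\log n}\,n^{-\beta/(2\beta+1)}$.

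This paper reproves both halves of the theorem of [CK], in non-asymptotic form and with explicit constants. For the upper bound, we observe that the square root of an exceedance count has fluctuations bounded independently of its mean. One band therefore handles all thresholds, including those with few exceedances, and directly yields observable confidence intervals. Clipping a number to each of these intervals in turn gives an adaptive estimator, with a three-line analysis. The estimator of [CK] takes only a few lines more.

For the lower bound, we let $\beta$ vary continuously. A given value of an estimator can be accurate for only a fraction $O(1/\log n)$ of the alternatives. Some alternative is therefore estimated accurately with probability $O(1/\log n)$ when the data are exactly Pareto, and the Cauchy--Schwarz inequality transfers this bound to the alternative itself. No grid, divergence between alternatives, or multiple testing lemma is needed.

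Several ingredients are borrowed. The estimates $\hat\alpha(k)$ and the form of the alternatives are those of [CK]. The square-root inequality is due to Okamoto (1959). Clipping is a variant of the intersection of confidence intervals, a form of Lepski's method found in Goldenshluger and Nemirovski (1997) and Catoni (2012). A second-moment change of measure is a standard tool in adaptation lower bounds (Brown and Low, 1996), and comparing all alternatives with one reference law is also the idea behind Birg\'e's lemma. Our contribution is the combination, together with the averaging over $\beta$. None of the cited results is assumed in the proofs.

\section{Definition of the distribution class}

\begin{defn}\label{def:S}
Let $\alpha,C,C'>0$ and $\beta\in(0,\infty]$. The class $\mathcal S(\alpha,\beta,C,C')$ consists of the distribution functions on $[0,\infty)$ that satisfy \eqref{model} at every $x>0$ for which $F(x)>0$ or $x^\alpha>\max(1,C)$.
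\end{defn}

When $\beta=\infty$, we read $x^{-\infty}=0$ for $x>1$, and $\beta/(2\beta+1)=1/2$.

\begin{remark}
The definition in [CK] mentions only the points where $F(x)>0$, but the proof there applies \eqref{model} at thresholds $e^k$ whether or not $F(e^k)>0$. Some such requirement is indispensable. Without it, the class would contain, for every large $x_0$, the law with tail $Cx^{-\alpha}$ on $[x_0,\infty)$ and all its remaining mass at $x_0$. A sample from this law is constant with probability tending to one as $x_0\to\infty$.

The requirement that we have added is automatic if $F$ has no atom at the left endpoint $x_0$ of its support. Indeed, for $x\le x_0$ with $x^\alpha>C$,
\[
0<1-Cx^{-\alpha}\le 1-Cx_0^{-\alpha}\le C'x_0^{-\alpha(1+\beta)}\le C'x^{-\alpha(1+\beta)}.
\]
\end{remark}

The upper bound uses only the following property, for some $H\ge1$:
\begin{equation}\label{tail}
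\text{inequality \eqref{model} holds whenever } x^\alpha>H .
\end{equation}
Every member of $\mathcal S(\alpha,\beta,C,C')$ satisfies \eqref{tail} with $H=\max(1,C)$. The proof in [CK] corresponds to $H=1$.

\section{Main results}

\subsection{Two adaptive estimates}

Fix $\delta\in(0,1)$ and put $L=\log(2/\delta)$. For integers $k\ge0$, let $N_k=\#\{i:X_i>e^k\}$. Call $k$ \emph{admissible} if $N_{k+1}>24L$. The admissible indices form a finite initial segment of $\{0,1,2,\dots\}$, and for them we set
\[
\hat\alpha(k)=\log\frac{N_k}{N_{k+1}},\qquad
w_k=6\sqrt{\frac{L}{N_{k+1}}},\qquad
I_k=\big[\hat\alpha(k)-w_k,\ \hat\alpha(k)+w_k\big].
\]
Note that $w_k$ is nondecreasing in $k$. We consider two estimates, both set to $0$ if no index is admissible.
\begin{itemize}
\item \emph{The clipped estimate.} Start from $z_{-1}=0$. For each admissible $k$ in increasing order, let $z_k$ be the point of $I_k$ nearest to $z_{k-1}$. The last of these points is $\hat\alpha_{\rm c}$.
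\item \emph{The estimate of} [CK]. Given $\lambda>0$, let $\hat k$ be the smallest admissible $k$ such that $|\hat\alpha(k')-\hat\alpha(k)|\le\lambda w_{k'}$ for all admissible $k'>k$. The estimate is $\hat\alpha(\hat k)$. The threshold called $A(\delta)$ in [CK] is $6\lambda\sqrt L$.
\end{itemize}
To state the bounds, write
\[
\rho=\Big(\frac nL\Big)^{-\frac{\beta}{2\beta+1}},\qquad
V=e^{\alpha}\sqrt{\frac HC},\qquad
b=\frac{3C'}{C}\rho,\qquad
\delta_n=\Big(1+\frac1\alpha\log\frac{(C+C')n}{15L}\Big)\delta .
\]
The sample size is required to be large enough that
\begin{equation}\label{size}
\rho\le\min\Big\{1,\ \frac{C}{2C'},\ \frac1{\sqrt{96}\,V}\Big\}.
\end{equation}
Both estimates are analysed through the next lemma.

\begin{lem}[Confidence intervals]\label{lem:ci}
Assume \eqref{tail} and \eqref{size}. There are an integer $j\ge1$ and an event $\xi$ of probability at least $1-\delta_n$ on which:
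\begin{enumerate}
\item[(i)] $j$ is admissible, and $6\rho/\sqrt{2C}\le w_j\le10V\rho$;
\item[(ii)] for every admissible $k\ge j$, the interval $I_k$ contains a point $a_k$ with $|a_k-\alpha|\le b$.
\end{enumerate}
\end{lem}

\subsection{Rates of convergence}

\begin{thm}[Upper bound]\label{thm:ub}
Assume \eqref{tail} and \eqref{size}. With probability at least $1-\delta_n$, the following hold.
\begin{enumerate}
\item[\bf A.] $|\hat\alpha_{\rm c}-\alpha|\le\big(20V+3C'/C\big)\rho$.
\item[\bf B.] If $\lambda\ge2+C'\sqrt{2/C}$, then $|\hat\alpha(\hat k)-\alpha|\le\big(10(\lambda+1)V+3C'/C\big)\rho$.
\end{enumerate}
\end{thm}

The factor $\log\log n$ appears once $\delta$ is chosen to make $\delta_n$ small.

\begin{cor}\label{cor:unif}
Let $\epsilon\in(0,1)$, $0<\alpha_1\le\alpha_2$, $0<C_1\le C_2$ and $\beta_1,C'>0$. Put
\[
\delta=\frac{\epsilon}{1+\alpha_1^{-1}\log((C_2+C')n)},\qquad
V_*=\frac{e^{\alpha_2}}{\sqrt{\min(1,C_1)}},
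\]
and take $\lambda\ge2+C'\sqrt{2/C_1}$. Suppose that $\delta\in(0,1)$ and $n\ge L\max(2C'/C_1,\sqrt{96}\,V_*)^{2+1/\beta_1}$. Then
\[
\sup_{\substack{\alpha\in[\alpha_1,\alpha_2],\ \beta\in[\beta_1,\infty]\\ C\in[C_1,C_2]}}\
\sup_{F\in\mathcal S(\alpha,\beta,C,C')}
\pp_F\bigg(|\hat\alpha-\alpha|>B\Big(\frac nL\Big)^{-\frac{\beta}{2\beta+1}}\bigg)\le\epsilon .
\]
This holds for $\hat\alpha=\hat\alpha_{\rm c}$ with $B=20V_*+3C'/C_1$, and for $\hat\alpha=\hat\alpha(\hat k)$ with $B=10(\lambda+1)V_*+3C'/C_1$.
\end{cor}

For $n\ge3$, $L$ is here at most a constant times $\log(\log(n)/\epsilon)$, so the corollary gives the rate \eqref{rate}. The next theorem shows that this rate cannot be improved.

\begin{thm}[Lower bound]\label{thm:lb}
Let $\alpha_1,\beta_1>0$, and suppose that
\[
0<C_1\le\exp\Big(-\frac1{2\alpha_1(2\beta_1+1)}\Big),\qquad C_2\ge1,\qquad C'\ge\frac1{2\alpha_1\beta_1}.
\]
Put $B'=\min(1,\alpha_1)/\big(4(2\beta_1+3)\big)$. For every $n\ge e^{16}$ and every estimator $\tilde\alpha$,
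\[
\sup_{\substack{\alpha\in[\alpha_1,2\alpha_1],\ \beta\in[\beta_1,\infty)\\ C\in[C_1,C_2]}}\
\sup_{F\in\mathcal S(\alpha,\beta,C,C')}
\pp_F\bigg(|\tilde\alpha-\alpha|\ge B'\Big(\frac{n}{\log(\log(n)/2)}\Big)^{-\frac{\beta}{2\beta+1}}\bigg)
\ge1-\frac1{(\log n)^{1/4}} .
\]
\end{thm}

\subsection{Additional remarks}

We compare these statements with Theorem~3.8, Corollary~3.9 and Theorem~3.10 in the arXiv version of [CK]. This subsection is not used in the proofs.

\medskip\noindent\emph{The upper bound.}
In our notation, Theorem~3.8 of [CK] assumes that $\delta<1/4$ and
\[
\lambda\ge\sqrt{2(C+C')}\,\big(2e^{\alpha+1/2}/\sqrt C+C'/C\big),
\]
which exceeds $2+C'\sqrt{2/C}$. Its sample size condition includes $\rho<C/(2C')$ and $\rho<Ce^{-2\alpha}/96$. These imply \eqref{size} for $H=1$, because $\rho\le1$ whenever an admissible index can exist. Its conclusion is that of part~B for $H=1$, with the larger factor $12\lambda+6\sqrt e$ in place of $10(\lambda+1)$, and with $16$ in place of $15L$ in $\delta_n$. Since $15L>16$, it follows from Theorem~\ref{thm:ub}. Corollary~3.9 of [CK] follows in the same way, with its stated constant if $C_1\le1$ or if \eqref{tail} holds with $H=1$.

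If $C>1$ and \eqref{model} is not assumed on all of $(1,\infty)$, our bound has $e^\alpha$ where [CK] has $e^\alpha/\sqrt C$. The latter constant is not valid in that case. To see this, take the exact Pareto law with $e^\alpha=\sqrt2$, and let $\beta=C'=1$, $n=\lceil\log C\rceil$, $\delta=n^{-2}$ and $C\to\infty$. With the smallest $\lambda$ allowed in [CK], the error would be $O(C^{-1/2})$ with high probability. But $e^{\hat\alpha(\hat k)}$ is a ratio of integers not exceeding $n$, so it differs from $\sqrt2$ by at least $1/(3n^2)$.

\medskip\noindent\emph{The lower bound.}
Theorem~3.10 of [CK] has the same parameter ranges as Theorem~\ref{thm:lb} and an additional condition on $n$. Its constant is at most $\min(1,\alpha_1)/\big(4(2\beta_1+3)^2\big)<B'$, and its probability is $1/4$, whereas ours is at least $1/2$. It is therefore contained in Theorem~\ref{thm:lb}.

\medskip\noindent\emph{Tuning.}
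The clipped estimate depends only on $\delta$. With $\delta=(\log n)^{-2}$, it attains \eqref{rate} with probability tending to one, uniformly over the ranges in Corollary~\ref{cor:unif}, without using any of their endpoints or $C'$.

\section{Technical proofs}

We begin with the only concentration inequality that is needed.

\begin{lem}[Okamoto's inequality]\label{lem:sqrt}
If $N$ is binomial with mean $m>0$, and $L>0$, then
\[
\pp\big(|\sqrt N-\sqrt m|>\sqrt L\big)\le2e^{-L}.
\]
\end{lem}

\begin{proof}
Let $y>0$ and $z=\sqrt{y/m}$. We have $\ee z^N\le e^{m(z-1)}$ and $1/z\le e^{1/z-1}$. By Markov's inequality, $\pp(N\ge y)$ when $y>m$, and $\pp(N\le y)$ when $y<m$, are at most
\[
z^{-y}\,\ee z^N\le\exp(y/z-y+mz-m)=\exp\big(-(\sqrt y-\sqrt m)^2\big).
\]
Take $\sqrt y=\sqrt m\pm\sqrt L$. If $\sqrt m\le\sqrt L$, the lower deviation cannot occur.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ci}]
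We use twice that $|\log(1+\theta)|\le\frac32|\theta|$ for $|\theta|\le\frac12$.

\step{Step 1: The expected counts.}
Let $m_k=\ee N_k$ and $u=(n/L)^{1/(2\beta+1)}\ge1$. Let $j\ge1$ be the smallest integer with $e^{\alpha j}>Hu$. For $k\ge j$, conditions \eqref{tail} and \eqref{size} give
\[
m_k=nCe^{-\alpha k}(1+\theta_k),\qquad|\theta_k|\le\frac{C'}Ce^{-\alpha\beta k}\le\frac{C'}C\rho\le\frac12 .
\]
Hence $a_k:=\log(m_k/m_{k+1})$ satisfies $|a_k-\alpha|\le b$ for all $k\ge j$. Also, since $u\le e^{\alpha(j+1)}\le e^{2\alpha}Hu$ and $n/u=L/\rho^2$,
\begin{equation}\label{mj}
48L\le\frac{L}{2V^2\rho^2}\le m_{j+1}\le\frac{3CL}{2\rho^2}.
\end{equation}

\step{Step 2: The band.}
Let $M$ be the first index after $j$ with $m_M\le15L$. By \eqref{mj}, $M\ge j+2$. Thus $15L<m_{M-1}\le(C+C')ne^{-\alpha(M-1)}$, which gives $M\delta\le\delta_n$. By Lemma~\ref{lem:sqrt} and a union bound, the event
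\[
\xi=\big\{\,|\sqrt{N_k}-\sqrt{m_k}|\le\sqrt L\ \text{ for all }j\le k\le M\,\big\}
\]
has probability at least $1-\delta_n$. From now on we work on $\xi$.

\step{Step 3: Proof of (i) and (ii).}
By \eqref{mj}, $\sqrt L\le0.15\sqrt{m_{j+1}}$, so $0.72\,m_{j+1}\le N_{j+1}\le\frac43m_{j+1}$. Using \eqref{mj} again,
\[
24L<\frac{0.36\,L}{V^2\rho^2}\le N_{j+1}\le\frac{2CL}{\rho^2},
\]
which is (i).

Next, $N_M\le(\sqrt{15}+1)^2L<24L$, so every admissible $k$ has $k+1<M$. If moreover $k\ge j$, then for $i\in\{k,k+1\}$,
\[
\big|\sqrt{m_i/N_i}-1\big|\le\sqrt{L/N_i}\le w_k/6\le1/2,
\qquad\text{so}\qquad|\log(m_i/N_i)|\le w_k/2 .
\]
Therefore $|\hat\alpha(k)-a_k|\le w_k$, which is (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
We work on the event $\xi$ of Lemma~\ref{lem:ci}.

\textbf{A.} Both $z_j$ and $a_j$ lie in $I_j$, so $|z_j-\alpha|\le2w_j+b$. For admissible $k>j$, the point $z_k$ lies between $z_{k-1}$ and $a_k$, because $a_k\in I_k$. Hence $|z_k-\alpha|\le\max(|z_{k-1}-\alpha|,b)$. By induction, $|\hat\alpha_{\rm c}-\alpha|\le2w_j+b\le20V\rho+b$.

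\textbf{B.} By (i), $2b\le C'\sqrt{2/C}\,w_j$. So by (ii), every admissible $k>j$ satisfies
\[
|\hat\alpha(k)-\hat\alpha(j)|\le w_k+w_j+2b\le\lambda w_k .
\]
Thus $\hat k\le j$, and the definition of $\hat k$ gives $|\hat\alpha(\hat k)-\hat\alpha(j)|\le\lambda w_j$. Consequently
\[
|\hat\alpha(\hat k)-\alpha|\le(\lambda+1)w_j+b\le10(\lambda+1)V\rho+b.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unif}]
Apply Theorem~\ref{thm:ub} with $H=\max(1,C)$, so that $V\le V_*$. The condition on $n$ gives $n\ge L$, hence $\rho\le(n/L)^{-\beta_1/(2\beta_1+1)}$, and then \eqref{size}. It also gives $C_1n\ge96L>1$. Since $15L>1$, it follows that $\delta_n\le\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Put
\[
a=2\alpha_1,\qquad c=\min(1,\alpha_1),\qquad\sigma=\frac1{2\beta_1+3},\qquad T=\frac{n}{\log(\log(n)/2)}.
\]
Since $n\ge e^{16}$, we have $\log T\ge0.9\log n>14$, and therefore $T^{1/3}\ge\log T$.

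\step{Step 1: A continuum of alternatives.}
Let $1-F_0(x)=x^{-a}$ for $x\ge1$. For $s\in(0,\sigma)$, define $\beta_s>\beta_1$ by $1/(2\beta_s+1)=s$, and set
\[
K_s=T^{s/a},\qquad t_s=c\,T^{-(1-s)/2},\qquad
1-F_s(x)=x^{-a}\max(1,x/K_s)^{t_s}\quad(x\ge1).
\]
As $s<1/3$, we have $t_s\le c/\log T$. In particular $t_s\le a/4$ and $t_s\log K_s\le\sigma/a$. Hence
\[
\alpha_s:=a-t_s\in[\alpha_1,2\alpha_1],\qquad C_s:=K_s^{-t_s}\in[e^{-\sigma/a},1]\subset[C_1,C_2].
\]
For $x\ge K_s$, the tail $1-F_s(x)$ equals $C_sx^{-\alpha_s}$. For $1\le x\le K_s$, their difference is
\[
0\le x^{-a}\big(1-(x/K_s)^{t_s}\big)\le x^{-a}t_s\log\frac{K_s}x
\le x^{-a}\frac{t_s}{a\beta_s}\Big(\frac{K_s}x\Big)^{a\beta_s}
=\frac{c}{a\beta_s}x^{-a(1+\beta_s)}\le C'x^{-\alpha_s(1+\beta_s)} .
\]
Thus $F_s\in\mathcal S(\alpha_s,\beta_s,C_s,C')$.

\step{Step 2: The second moment of the likelihood ratio.}
Write $\pp_s$ and $\pp_0$ for the laws of the sample under $F_s$ and $F_0$, and let $R_s=d\pp_s/d\pp_0$. The ratio $dF_s/dF_0$ equals $1$ below $K_s$ and $(1-t_s/a)(x/K_s)^{t_s}$ above $K_s$. Its second moment under $F_0$ is
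\[
1-K_s^{-a}+K_s^{-a}\frac{(a-t_s)^2}{a(a-2t_s)}
=1+\frac{K_s^{-a}t_s^2}{a(a-2t_s)}\le1+\frac{2c^2}{a^2T}\le1+\frac1{2T}.
\]
By independence, $\ee_0R_s^2\le e^{n/(2T)}=\sqrt{\log(n)/2}$.

\step{Step 3: Averaging over the alternatives.}
Let $\eta=\sigma/4<1/12$, and let $E_s=\{|\tilde\alpha-\alpha_s|<\eta t_s\}$. If $E_s$ and $E_{s'}$ both occur, with $s<s'$, then $(1-\eta)t_{s'}<a-\tilde\alpha<(1+\eta)t_s$. Since $t_{s'}/t_s=T^{(s'-s)/2}$, this forces
\[
s'-s<\frac2{\log T}\log\frac{1+\eta}{1-\eta}\le\frac{4\eta}{(1-\eta)\log T}\le\frac{1.25\,\sigma}{\log n}.
\]
So for every sample, the set of $s$ for which $E_s$ occurs has Lebesgue measure at most $1.25\,\sigma/\log n$. By Fubini's theorem, $\int_0^\sigma\pp_0(E_s)\,ds\le1.25\,\sigma/\log n$, and some $s$ has $\pp_0(E_s)\le\sqrt2/\log n$. For this $s$, the Cauchy--Schwarz inequality gives
\[
\pp_s(E_s)=\ee_0\big[R_s\mathbf 1_{E_s}\big]\le\big(\ee_0R_s^2\cdot\pp_0(E_s)\big)^{1/2}\le(\log n)^{-1/4}.
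\]
Since $\eta t_s=B'\,T^{-\beta_s/(2\beta_s+1)}$, the theorem follows.
\end{proof}

\section*{References}
\begin{description}\setlength{\itemsep}{0pt}
\item Boucheron, S. and Thomas, M. (2015). Tail index estimation, concentration and adaptivity. \emph{Electronic Journal of Statistics}, \textbf{9}, 2751--2792. arXiv:1503.05077.
\item Brown, L. D. and Low, M. G. (1996). A constrained risk inequality with applications to nonparametric functional estimation. \emph{The Annals of Statistics}, \textbf{24}, 2524--2535.
\item Carpentier, A. and Kim, A. K. H. (2015). Adaptive and minimax optimal estimation of the tail coefficient. \emph{Statistica Sinica}, \textbf{25}, 1133--1144. arXiv:1309.2585.
\item Catoni, O. (2012). Challenging the empirical mean and empirical variance: a deviation study. \emph{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}, \textbf{48}, 1148--1185.
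\item Drees, H. and Kaufmann, E. (1998). Selecting the optimal sample fraction in univariate extreme value estimation. \emph{Stochastic Processes and their Applications}, \textbf{75}, 149--172.
\item Goldenshluger, A. and Nemirovski, A. (1997). On spatially adaptive estimation of nonparametric regression. \emph{Mathematical Methods of Statistics}, \textbf{6}, 135--170.
\item Grama, I. and Spokoiny, V. (2008). Statistics of extremes by oracle estimation. \emph{The Annals of Statistics}, \textbf{36}, 1619--1648.
\item Hall, P. (1982). On some simple estimates of an exponent of regular variation. \emph{Journal of the Royal Statistical Society, Series B}, \textbf{44}, 37--42.
\item Hall, P. and Welsh, A. H. (1984). Best attainable rates of convergence for estimates of parameters of regular variation. \emph{The Annals of Statistics}, \textbf{12}, 1079--1084.
\item Hall, P. and Welsh, A. H. (1985). Adaptive estimates of parameters of regular variation. \emph{The Annals of Statistics}, \textbf{13}, 331--341.
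\item Hill, B. M. (1975). A simple general approach to inference about the tail of a distribution. \emph{The Annals of Statistics}, \textbf{3}, 1163--1174.
\item Lederer, J., Sabourin, A. and Taheri, M. (2025). Adaptive tail index estimation: minimal assumptions and non-asymptotic guarantees. arXiv:2505.22371.
\item Lepski, O. V. (1992). On problems of adaptive estimation in white Gaussian noise. \emph{Topics in Nonparametric Estimation}, \textbf{12}, 87--106.
\item Okamoto, M. (1959). Some inequalities relating to the partial sum of binomial probabilities. \emph{Annals of the Institute of Statistical Mathematics}, \textbf{10}, 29--35.
\end{description}

\end{document}
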